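\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\X}{\mathcal{X}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{Edge colorings of odd graphs and their covers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The odd graph $O_k$ is the $k$-regular Kneser graph $K(2k-1,k-1)$. It
has no $k$-edge-coloring if $k=3$ or if $k$ is a power of $2$. We show
that for every other $k\ge 7$ it is the edge-disjoint union of two
regular bipartite spanning subgraphs. This determines the chromatic
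index of every odd graph, solves a problem raised by Biggs in 1972, and
proves a conjecture of Fiorini and Wilson. It also identifies the
degrees $k$ for which every $k$-regular graph with strong chromatic
index $2k-1$ is $k$-edge-colorable.
\end{abstract}

\section{Introduction}

The \textit{chromatic index} $\chi'(G)$ of a graph $G$ is the least
number of matchings into which its edges can be partitioned. By
Vizing's theorem, a simple $k$-regular graph has chromatic index $k$ or
$k+1$. We decide between these values for the \textit{odd graphs}
$O_k$, $k\ge3$. The vertices of $O_k$ are the $(k-1)$-subsets of a set
of $2k-1$ elements, and disjoint subsets are adjacent.

The question was raised by Biggs~\cite{Big72} as a scheduling problem
for the footballers of the fictional town of Croam. Two obstructions
are apparent. The graph $O_3$ is the Petersen graph, which is not
$3$-edge-colorable. Further, the order $\binom{2k-1}{k-1}$ of $O_k$ is
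odd exactly when $k$ is a power of $2$, and then there is no perfect
matching. The following conjecture from~\cite{FioWil77} asserts that
nothing else can go wrong.

\begin{conjecture}[Fiorini, Wilson, 1977]\label{conj:FW}
If $k\ge5$ is not a power of $2$, then $\chi'(O_k)=k$.
\end{conjecture}

Meredith and Lloyd~\cite{MerLlo73} settled the cases $k=5$ and $k=6$,
and the case $k=7$ is also known (see~\cite{Big79}). We are not aware
of a published solution for any larger $k$; for a later discussion see
de Figueiredo et al.~\cite{FigPatSasVal22}. Johnson and
Kierstead~\cite{JohKie04} decomposed $O_k$ into $2$-factors and at most
one perfect matching, but an edge coloring would require all the cycles
to be even. M\"utze et al.~\cite{MutNumWal21} proved that $O_k$ is
Hamiltonian for $k\ge4$, which provides two disjoint perfect matchings
when the order is even. Ferber and Jain~\cite{FerJai20} showed that a
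$k$-regular graph of even order is $k$-edge-colorable if $k$ is large
and its nontrivial eigenvalues are at most $k^{1-\varepsilon}$ in
absolute value. Odd graphs are far from this range, since $-(k-1)$ is
an eigenvalue of $O_k$.

We prove Conjecture~\ref{conj:FW} for all $k$. In fact,
Theorem~\ref{thm:two} shows that for $k\ge7$ two regular bipartite
factors suffice to exhaust the edges of $O_k$. This is the smallest
possible number, as $O_k$ is not bipartite.

Our proof has a parallel in the work of Lu\v{z}ar et al.~\cite{LMSS}. They
encode an optimal strong edge coloring by a vertex coloring, recognize
the latter as a covering projection onto $O_k$, and lift colorings
along it. We also encode the desired edge partition by a vertex
coloring, in our case with four colors. Their covering theorem
confirms that there is a threefold cover of $O_{k-1}$ inside $O_k$, along which we
lift the solution for odd degree to solve most of the problem for even
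degree.

Section~\ref{sec:main} reduces the conjecture to the existence of
certain real weights on the edges. Section~\ref{sec:flows} prepares the
functions from which the weights are assembled, and
Sections~\ref{sec:odd} and~\ref{sec:even} carry out the construction
for odd and even $k$, respectively. We close with two questions.

\section{Main results}\label{sec:main}

An edge coloring is \textit{strong} if each color class is an induced
matching. A $k$-regular graph needs at least $2k-1$ colors for this.
The odd graph attains the bound through its \textit{canonical
coloring}, in which an edge $AB$ receives the only element outside
$A\cup B$. A \textit{covering projection} is a surjective homomorphism
that is bijective on the edges at each vertex. We use the following
result of Lu\v{z}ar et al.~\cite[Theorem~2.2 and its proof]{LMSS}.

\begin{theorem}\label{thm:cover}
A $k$-regular graph has a strong edge coloring with $2k-1$ colors if
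and only if it covers $O_k$. Given such a coloring, a covering
projection is obtained by sending each vertex to the set of colors
missing at it.
\end{theorem}

We now describe the vertex colorings that we need. A \textit{signing}
of a graph $G$ consists of a set $W\subseteq V(G)$ and a function
$s\colon V(G)\to\{\pm1\}$, subject to one condition. Call an edge
\textit{crossing} if exactly one of its ends lies in $W$, and
\textit{free} otherwise. The condition is that the ends of every free
edge have opposite signs. A signing is thus a proper vertex coloring
with four colors.

A \textit{weighting} for a signing is a function
$w\colon E(G)\to[-1,1]$ such that $w(uv)=s(u)s(v)$ for every crossing
edge $uv$. The \textit{sum} at a vertex is the total weight of the
edges incident with it. Signings and weightings lift along covering
projections, and the sums are preserved.

\begin{lemma}\label{lm:split}
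Let $G$ be a $k$-regular graph, and let $\delta\in\{0,1\}$ have the
parity of $k$. If $G$ has a signing and a weighting with all sums equal
to $\delta$, then $G$ is the edge-disjoint union of two regular
bipartite spanning subgraphs of degrees $\lceil k/2\rceil$ and
$\lfloor k/2\rfloor$.
\end{lemma}

\begin{proof}
The function $z=(1+w)/2$ has values in $[0,1]$, is integral on the
crossing edges, and has sum $\lceil k/2\rceil$ at each vertex. Its sum
over the free edges at any vertex is therefore an integer. The free
edges form a bipartite graph, whose incidence matrix is totally
unimodular. Hence we can replace the values of $z$ on the free edges by
zeros and ones without altering any sum.

Let $G_i$ be the spanning subgraph formed by the edges with $z=i$. Then
$G_1$ and $G_0$ are regular of the required degrees. Every edge of
$G_0$ has ends of opposite signs, so $G_0$ is bipartite. An edge of
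$G_1$ is either free, or crossing with ends of equal signs. Reversing
the signs on $W$ thus gives a proper $2$-coloring of $G_1$.
\end{proof}

\begin{theorem}\label{thm:two}
If $k\ge7$ is not a power of $2$, then $O_k$ is the edge-disjoint union
of two regular bipartite spanning subgraphs of degrees
$\lceil k/2\rceil$ and $\lfloor k/2\rfloor$.
\end{theorem}

Theorem~\ref{thm:two} follows from Lemma~\ref{lm:split} and the
weightings constructed in Lemmas~\ref{lm:odd} and~\ref{lm:even} below.
We first record its consequences.

\begin{theorem}\label{thm:main}
Let $k\ge3$. Then $\chi'(O_k)=k+1$ if $k=3$ or $k$ is a power of $2$,
and $\chi'(O_k)=k$ otherwise.
\end{theorem}

\begin{proof}
The exceptional cases were explained in the introduction. The graphs
$O_5$ and $O_6$ have edge colorings with five and six colors,
respectively, by~\cite{MerLlo73}. In all other cases we apply
K\H{o}nig's theorem to the two subgraphs from Theorem~\ref{thm:two},
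using disjoint sets of colors.
\end{proof}

Proper edge colorings lift along covering projections, so
Theorems~\ref{thm:cover} and~\ref{thm:main} combine as follows.

\begin{corollary}\label{cor:strong}
Let $k\ge3$. All $k$-regular graphs with strong chromatic index $2k-1$
are $k$-edge-colorable if and only if $k$ is neither $3$ nor a power
of~$2$.
\end{corollary}

\begin{remark}
{\rm Schrijver~\cite{Sch98} proved that a $d$-regular bipartite graph
of order $N$ has at least $(d!^2/d^d)^{N/2}$ proper $d$-edge-colorings.
For $k$ as in Theorem~\ref{thm:two}, the graph $O_k$ therefore has at
least $(\lfloor k/2\rfloor/e^2)^{kN/2}$ proper $k$-edge-colorings,
where $N$ is its order.}
\end{remark}

\section{Signs and flows on subsets}\label{sec:flows}

Let $X$ be a set of $2r$ elements, where $r\ge3$, and let $\X_j$ be the
family of its $j$-subsets. We write $\ol A$ for $X\setminus A$, and
$A+x$ and $A-x$ for the addition and removal of an element. For a
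function $f$ on $\X_j$ put
$$
f\up(A)=\sum_{y\notin A}f(A+y)\quad(A\in\X_{j-1}),\qquad
f\dn(A)=\sum_{x\in A}f(A-x)\quad(A\in\X_{j+1}).
$$

A \textit{flow} on $\X_j$ is a real function $\phi(A,B)$, defined for
$A,B\in\X_j$ with $|A\setminus B|=1$, such that
$\phi(B,A)=-\phi(A,B)$. To \textit{send} an amount $a$ from $A$ to $B$
is to add $a$ to $\phi(A,B)$ and $-a$ to $\phi(B,A)$. For $x\in A$ and
$y\notin A$ set
$$
\phi^-(A,x)=\sum_{y'\notin A}\phi(A,A-x+y'),\qquad
\phi^+(A,y)=\sum_{x'\in A}\phi(A,A-x'+y).
$$
The \textit{divergence} of $\phi$ is
$$
\dv\phi(A)=\sum_{x\in A}\phi^-(A,x)=\sum_{y\notin A}\phi^+(A,y).
$$
Antisymmetry gives, for $Y\in\X_{j-1}$ and $Z\in\X_{j+1}$,
\begin{equation}\label{eq:zero}
\sum_{x\notin Y}\phi^-(Y+x,x)=0,\qquad
\sum_{y\in Z}\phi^+(Z-y,y)=0.
\end{equation}
We shall use $\phi^-$ and $\phi^+$ as edge weights. By~\eqref{eq:zero},
they change the sums at one end of the edges by the divergence and have
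no effect at the other end.

Partition $X$ into \textit{pairs} $p_i=\{a_i,b_i\}$, $1\le i\le r$. A
set $A$ \textit{splits} a pair if it contains exactly one of its
elements. Let $J(A)$ be the set of pairs split by $A$; then
$|J(A)|\le|A|$ and $|J(A)|\equiv|A|\pmod2$. For $p\in J(A)$, let $A^p$
arise from $A$ by exchanging the two elements of $p$. Define
$$
\pi(A)=(-1)^{|\{i\,:\ p_i\in J(A),\ b_i\in A\}|},
$$
so that $\pi(A^p)=-\pi(A)$ and $\pi(\ol A)=(-1)^{|A|}\pi(A)$.
Cancellation within pairs by means of such signs is a standard device
in the theory of null designs, see~\cite{GraJur73}.

\begin{lemma}\label{lm:swap}
Let $\mathcal A\subseteq\X_j$. Suppose that each $A\in\mathcal A$ is
given a set $I(A)\subseteq J(A)$ of at least two pairs, and signs
$c_p(A)=\pm1$ for $p\in I(A)$. Suppose also that for every $q\in I(A)$
we have $A^q\in\mathcal A$, $I(A^q)=I(A)$, and $c_p(A^q)=-c_p(A)$ for
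all $p\ne q$. Then there is a flow $\phi$ with $|\phi^\pm|\le1$ whose
divergence is $\sum_{p\in I(A)}c_p(A)$ on $\mathcal A$ and zero
elsewhere. It is nonzero only between sets $A$ and $A^q$ with
$q\in I(A)$.
\end{lemma}

\begin{proof}
Order $I(A)$ cyclically by indices, and put $\phi(A,A^q)=c_p(A)$, where
$p$ is the predecessor of $q$. Since $p\ne q$, this is antisymmetric.
Each of the sums defining $\phi^\pm$ has at most one nonzero term.
\end{proof}

The next lemma is the core of the construction. We shall need it for
both values of $\epsilon$.

\begin{lemma}\label{lm:f}
Let $r\ge3$ and $\epsilon\in\{\pm1\}$. There exist a function
$f\colon\X_r\to\{\pm1\}$ with $f(\ol P)=\epsilon f(P)$ and a flow
$\phi$ on $\X_{r-1}$ such that, with $f_0=f\up-\dv\phi$, the
inequalities
$$
|\phi^-|\le1,\qquad|\phi^+|\le2,\qquad|f_0|\le1,\qquad
|f\up|+2|f_0|\le r-1
$$
hold pointwise.
\end{lemma}

\begin{proof}
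\textit{Case 1: $\epsilon=(-1)^r$.} Take $f=\pi$, and let
$R\in\X_{r-1}$. The two terms of $f\up(R)$ coming from a pair disjoint
from $R$ cancel, so
\begin{equation}\label{eq:up}
f\up(R)=\sum_{p\in J(R)}f(R\cup p).
\end{equation}
In particular, $|f\up(R)|\le r-1$. Apply Lemma~\ref{lm:swap} to the
sets $R$ with $|J(R)|\ge2$, taking $I(R)=J(R)$ and
$c_p(R)=f(R\cup p)$. Then $f_0(R)=0$ unless $|J(R)|=1$. In that event
$r$ is even and $|f\up(R)|=|f_0(R)|=1$, whence
$|f\up(R)|+2|f_0(R)|=3\le r-1$.

\medskip
\textit{Case 2: $\epsilon=(-1)^{r+1}$ and $r\ne4$.} Identify
$B=p_1\cup p_2\cup p_3$ with $\mathbb Z_5\cup\{\infty\}$. Call a
$2$-subset of $\mathbb Z_5$ a \textit{side} if its elements differ by
$\pm1$, and a \textit{diagonal} otherwise. Define $\lambda$ on the
$3$-subsets of $B$ by giving both $Y+\infty$ and
$\mathbb Z_5\setminus Y$ the value $1$ if $Y$ is a side, and $-1$ if
$Y$ is a diagonal. Thus $\lambda$ is invariant under complementation in
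$B$.

Let $\lambda\up$ be computed within $B$. Each point of $\mathbb Z_5$
lies on two sides and two diagonals, so $\lambda\up$ vanishes on the
$2$-sets containing $\infty$. A side is disjoint from two sides and one
diagonal, and a diagonal from two diagonals and one side. Hence
$\lambda\up$ equals $2$ on sides and $-2$ on diagonals.

Call a subset of $X$ \textit{special} if it splits all of
$p_4,\dots,p_r$. For $P\in\X_r$ put
$$
f(P)=\begin{cases}
\lambda(P\cap B)\,\pi(P\setminus B)&\text{if $P$ is special,}\\
\gamma(P)\,\pi(P)&\text{otherwise.}
\end{cases}
$$
Here $\gamma(P)=1$ if the first pair not split by $P$ is contained in
$P$, and $\gamma(P)=-1$ if it is disjoint from $P$. In both cases
$f(\ol P)=(-1)^{r+1}f(P)$.

Suppose that $R\in\X_{r-1}$ is not special, and let $p_i$ be disjoint
from $R$. The sets $R+a_i$ and $R+b_i$ are both special or both
nonspecial, and they can be special only if $i\ge4$. Either way $f$
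takes opposite values on them. So~\eqref{eq:up} holds, and all the sets
$R\cup p$ in it are nonspecial. We can therefore define $\phi$ on the
nonspecial sets exactly as in Case~1, with the same bounds.

If $R$ is special, write $R=Y\cup Z$ with $Y=R\cap B$ and
$Z=R\setminus B$. Then $|Y|=2$ and
$$
f\up(R)=\lambda\up(Y)\pi(Z)+\sum_{i=4}^r f(R\cup p_i),
$$
so $|f\up(R)|\le2+(r-3)=r-1$. The last sum is empty for $r=3$. For
$r\ge5$ it is the divergence of the flow given by Lemma~\ref{lm:swap}
with $I(R)=\{p_4,\dots,p_r\}$ and $c_p(R)=f(R\cup p)$. In addition, for
every side $Y$ and each of the four diagonals $Y'$ meeting it, send
$\pi(Z)/2$ from $Y\cup Z$ to $Y'\cup Z$. This contributes the
divergence $\lambda\up(Y)\pi(Z)$, so $f_0$ vanishes on special sets.
The first flow exchanges only elements outside $B$, and the second only
elements of $B$. Each has $|\phi^\pm|\le1$, and hence so does their
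sum.

\medskip
\textit{Case 3: $r=4$ and $\epsilon=-1$.} Let
$X=\mathbb Z_7\cup\{\infty\}$. The translates of $\{0,1,3\}$ and of
$\{0,2,3\}$ form two Fano planes with no common line. Call these
fourteen triples \textit{lines}. For a triple $Y\subseteq\mathbb Z_7$,
put $f(Y+\infty)=1$ if $Y$ is a line, and $f(Y+\infty)=-1$ otherwise.
Extend $f$ by the rule $f(\ol P)=-f(P)$.

Two points of $\mathbb Z_7$ lie in two lines and in three other triples
of $\mathbb Z_7$. Hence $f\up=-1$ on the triples containing $\infty$.
For $Y\subseteq\mathbb Z_7$ we have
$$
f\up(Y)=f(Y+\infty)-\sum_{Y'}f(Y'+\infty),
$$
where $Y'$ runs over the four triples in $\mathbb Z_7\setminus Y$. In a
Fano plane, a line is disjoint from no line, and any other triple from
exactly one. It follows that $f\up=3$ on the lines and $f\up=-1$ on all
other triples.

For each line $Y$ and each $x\in Y$, send $1/2$ from $Y$ to
$Y-x+\infty$, and $1/6$ from $Y$ to each of the three triples of
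$\mathbb Z_7$ that contain $Y-x$ and are not lines. Every line sends a
total of $3$, and every other triple of $X$ receives a total of $1$.
Thus $f_0=0$, $|\phi^-|\le1$, and $|\phi^+|\le3/2$.
\end{proof}

For even degrees we need one more function. This is the only place
where powers of $2$ have to be excluded.

\begin{lemma}\label{lm:h}
Let $r\ge4$, and assume that $r+1$ is not a power of $2$. There exist a
function $h\colon\X_{r-1}\to\{\pm1\}$, a flow $\xi$ on $\X_r$, and a
flow $\theta$ on $\X_{r-1}$ with the following properties, where
$h_1=\dv\xi$ and $h_0=h\dn-h_1$:
\begin{itemize}
\item[$(i)$] $|h\up|\le r-2$;
\item[$(ii)$] $|\xi^+|\le1$ and $|h_1|/r+|h_0|\le1$;
\item[$(iii)$] $\dv\theta=h$ and $|\theta^-|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $h(R)=\pi(R)$ whenever $J(R)\ne\emptyset$. Sets $R\in\X_{r-1}$ with
$J(R)=\emptyset$ exist only for odd $r$, and they are the unions of
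$(r-1)/2$ pairs. Their number $\binom{r}{(r-1)/2}$ is even, because
$(r+1)/2$ is not a power of $2$. The subsets of a given size of a
finite set can be listed so that consecutive ones differ by a single
exchange~\cite{TanLiu73}. Hence these unions can be grouped into
couples $Y\cup p$, $Y\cup q$, where $p$ and $q$ are pairs. In each
couple set $h(Y\cup p)=1$ and $h(Y\cup q)=-1$.

The cancellation used in~\eqref{eq:up} shows, for $S\in\X_{r-2}$ and
$P\in\X_r$, that
$$
h\up(S)=\sum_{p\in J(S)}h(S\cup p),\qquad
h\dn(P)=\sum_{p\in J(P)}h(P\setminus p).
$$
The first formula proves $(i)$. Let $\xi$ be given by
Lemma~\ref{lm:swap} for the sets $P$ with $|J(P)|\ge2$, with
$I(P)=J(P)$ and $c_p(P)=h(P\setminus p)$. On these sets $h_0=0$ and
$|h_1|\le r$. On the others $h_1=0$ and $|h_0|\le1$. This proves $(ii)$.

For $(iii)$, begin with $\theta(R,R^p)=h(R)/|J(R)|$ for all
$p\in J(R)$. Then, for each couple and all $x\in p$ and $y\in q$, send
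$1/4$ from $Y\cup p$ to $Y+x+y$, and $1/4$ from there to $Y\cup q$. The
resulting divergence is $h$. At the members of the couples we have
$|\theta^-|\le1/2$. A set $Y+x+y$ splits two pairs and determines its
couple, so there $|\theta^-|\le1/2+1/4$. At every other set $R$ we have
$|\theta^-|\le1/|J(R)|\le1$.
\end{proof}

\section{Odd graphs of odd degree}\label{sec:odd}

We use the same coordinates for $k=2r+1$ and $k=2r+2$. Write the ground
set of $O_k$ as $X_1\cup X_2\cup T$, where $X_1$ and $X_2$ are copies
of $X$, and $|T|=1$ or $|T|=3$, respectively. A vertex is then a triple
$(P,Q,C)$ with $P,Q\subseteq X$ and $C\subseteq T$. Its \textit{level}
is $\ell=|P|-|Q|$.

According to its canonical color, an edge at $(P,Q,C)$ is of one of
three types. Below, $\ol C$ stands for $T\setminus C$.
$$
\begin{array}{l|l|l|l}
\text{type}&\text{color}&\text{other end}&\text{its level}\\ \hline
X_1\text{-edge}&x\notin P&(\ol P-x,\ \ol Q,\ \ol C)&-\ell-1\\
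X_2\text{-edge}&y\notin Q&(\ol P,\ \ol Q-y,\ \ol C)&-\ell+1\\
T\text{-edge}&t\notin C&(\ol P,\ \ol Q,\ \ol C-t)&-\ell
\end{array}
$$
We always take $W$ to be the set of vertices of level $0$, and outside
$W$ we let $s$ be the sign of the level. The table shows that adjacent
vertices outside $W$ have opposite signs. The edges inside $W$ are
$T$-edges, and the crossing edges join level $0$ to levels $\pm1$. It
remains to choose $s$ on $W$ and the weights of the free edges.

In the rest of this section $k=2r+1$. Here $C$ is determined by $P$ and
$Q$, and we omit it. The vertices of levels $0$, $-1$, $1$, $2$, and
$-2$ are, in this order,
$$
(P,Q),\quad(R,Q),\quad(P,S),\quad(\ol R,S),\quad(R,\ol S),
$$
where $P,Q\in\X_r$ and $R,S\in\X_{r-1}$. The vertices of even level
have one $T$-edge, and the others have none.

\begin{lemma}\label{lm:zero}
For $r\ge3$, the signs on $W$ can be chosen so that $O_{2r+1}$ has a
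signing and a weighting $w$ with all sums zero. Moreover, $w=0$ on the
$T$-edges inside $W$, $|w|\le1/r$ on the other $T$-edges, and
$|w|\le(r-1)/r$ on all remaining free edges.
\end{lemma}

\begin{proof}
Take $f,\phi,f_0$ from Lemma~\ref{lm:f} with $\epsilon=1$, and let
$g,\psi,g_0$ be the corresponding objects for $\epsilon=-1$. Write
$f_1=\dv\phi$ and $g_1=\dv\psi$, so that $f\up=f_0+f_1$ and
$g\up=g_0+g_1$. On $W$ put
$$
s(P,Q)=f(P)g(Q).
$$
Since $s(\ol P,\ol Q)=-s(P,Q)$, this is a signing. It prescribes the
weights of the crossing edges. We give the edges in the following table
the indicated weights, and all other free edges weight zero.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{vertex}&\text{color}&\text{other end}&r\cdot\text{weight}\\ \hline
(\ol R,S)&y\notin S&(R,\ol S-y)&f\up(R)g(S+y)-f_0(R)\psi^+(S,y)\\
(\ol R,S)&x\in R&(R-x,\ol S)&-\phi^-(R,x)g\up(S)\\
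(\ol R,S)&t\in T&(R,\ol S)&-f_0(R)g_0(S)\\
(R,\ol S)&x\notin R&(\ol R-x,S)&f(R+x)g\up(S)-\phi^+(R,x)g_0(S)\\
(R,\ol S)&y\in S&(\ol R,S-y)&-f\up(R)\psi^-(S,y)
\end{array}
$$
The required bounds follow directly from Lemma~\ref{lm:f}. We check the
sums level by level.

A vertex $v$ of level $0$ has $r$ crossing edges of weight $s(v)$ and
$r$ of weight $-s(v)$, so its sum is zero.

At a vertex $(R,Q)$ of level $-1$, the crossing edge of color
$x\notin R$ has weight $-f(\ol R-x)g(\ol Q)=f(R+x)g(Q)$. These edges
contribute $f\up(R)g(Q)$. The other $r$ edges appear in the first row,
with $S+y=\ol Q$. Their first terms add up to $-f\up(R)g(Q)$, and their
second terms add up to zero by~\eqref{eq:zero}.

Similarly, the crossing edges at a vertex $(P,S)$ of level $1$
contribute $-f(P)g\up(S)$. Its other $r$ edges appear in the fourth
row, with $R+x=\ol P$, and contribute $f(P)g\up(S)$.

At the vertices $(\ol R,S)$ and $(R,\ol S)$ of levels $\pm2$, the sums
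multiplied by $r$ are, respectively,
\begin{align*}
f\up g\up-f_0g_1-f_1g\up-f_0g_0&=0,\\
f\up g\up-f_1g_0-f\up g_1-f_0g_0&=0,
\end{align*}
where the first factors are evaluated at $R$ and the second at $S$.

At levels $\pm3$ only the second and fifth rows contribute, and the
sums vanish by~\eqref{eq:zero}. No edge of nonzero weight reaches any
further level.
\end{proof}

\begin{lemma}\label{lm:odd}
For odd $k\ge7$, the graph $O_k$ has a signing and a weighting with all
sums equal to $1$.
\end{lemma}

\begin{proof}
Let $k=2r+1$. To the weighting from Lemma~\ref{lm:zero} add the
function $w'$ that equals
\begin{itemize}
\item $0$ on the crossing edges and $1$ on the $T$-edges inside $W$,
\item $1/r$ on the edges between levels $\pm1$ and $\mp2$,
\item $-(r^2+r+1)/(rk)$ on the $T$-edges between levels $2$ and $-2$,
\item $1/k$ on all other edges.
\end{itemize}
At a vertex of level $\pm2$ the sum of $w'$ is
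$$
\frac{r+1}{r}+\frac{r-1}{k}-\frac{r^2+r+1}{rk}=1,
$$
and at every other vertex it is plainly $1$. On the $T$-edges between
levels $2$ and $-2$ the new weights have absolute value at most
$$
\frac{r^2+r+1}{rk}+\frac1r=\frac{r^2+3r+2}{2r^2+r},
$$
which is less than $1$ for $r\ge3$. The $T$-edges inside $W$ now have
weight $1$. On the remaining free edges the absolute value is at most
$(r-1)/r+1/r=1$.
\end{proof}

\section{Odd graphs of even degree}\label{sec:even}

Now let $k=2r+2$, so that $|T|=3$. Call a vertex $(P,Q,C)$
\textit{inner} if $|C|\in\{1,2\}$, and \textit{outer} otherwise. Edges
of types $X_1$ and $X_2$ never join an inner vertex to an outer one.
The $T$-edges at the vertices with $|C|=1$ form disjoint hexagons. All
other $T$-edges join a vertex with $|C|=2$ to one with $C=\emptyset$.

Let $H$ consist of the inner vertices, all $X_1$- and $X_2$-edges
between them, and one perfect matching of each hexagon. This graph is
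$(2r+1)$-regular. Merge the three canonical colors in $T$ into a single
color $t$. The colors missing in $H$ at $(P,Q,C)$ are then those of $P$
and $Q$, together with $t$ if $|C|=2$. Adjacent vertices miss disjoint
sets of colors, so we have a strong edge coloring of $H$ with $4r+1$
colors. By Theorem~\ref{thm:cover}, the mapping
$$
(P,Q,C)\mapsto(P,Q)
$$
is a covering projection of $H$ onto $O_{2r+1}$. It preserves levels
and types of edges.

\begin{lemma}\label{lm:even}
If $k\ge10$ is even and not a power of $2$, then $O_k$ has a signing
and a weighting with all sums zero.
\end{lemma}

\begin{proof}
Lift the signing and the weighting of Lemma~\ref{lm:zero} to $H$. A
hexagon edge outside $H$ also projects onto an edge of type $T$, so its
ends have opposite signs. Give weight zero, for the moment, to all free
edges outside $H$. The sums at the inner vertices are then zero.

Take $h,\xi,\theta,h_0,h_1$ from Lemma~\ref{lm:h}. The outer vertices
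of level $0$ are the triples $(R,S,T)$ with $R,S\in\X_{r-1}$. They have
no $T$-edges, so we complete the signing by putting
$$
s(R,S,T)=h(R)h(S).
$$
Each of them has $r+1$ crossing edges of each weight $\pm1$, and hence
sum zero. Only the outer vertices of levels $\pm1$ can now have nonzero
sums.

The outer vertices of level $-1$ are the triples
$v=(\ol P,\ol S,\emptyset)$ with $P\in\X_r$ and $S\in\X_{r-1}$. The
crossing edges at $v$ lead to the vertices $(P-x,S,T)$, $x\in P$, and
their total weight is $-h\dn(P)h(S)$. Fix $t_0\in T$. For all
$P\in\X_r$, $S\in\X_{r-1}$, and $S'\in\X_{r-2}$ make the following
changes.
\begin{itemize}
\item[$(1)$] For $y\in S$, give the edge from $v$ to $(P,S-y,T)$ the
weight
$$
h_1(P)h(S)/r+h_0(P)\theta^-(S,y).
$$
\item[$(2)$] Give the edge from $v$ to the inner vertex
$v'=(P,S,T-t_0)$ the weight $h_1(P)h(S)/r$.
\item[$(3)$] For $x\notin P$, give the edge from $(P,S',T)$ to
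$(\ol P-x,\ol{S'},\emptyset)$ the weight $-\xi^+(P,x)h\up(S')/r$.
\item[$(4)$] For $x\notin P$, add $-\xi^+(P,x)h(S)/r$ to the weight of
the edge from $v'$ to $(\ol P-x,\ol S,\{t_0\})$.
\end{itemize}

There are $r-1$ edges of the form $(1)$ at $v$, and $\dv\theta=h$. So
$(1)$ and $(2)$ add $(h_1(P)+h_0(P))h(S)=h\dn(P)h(S)$ to the sum at
$v$, making it zero. At $(P,S',T)$ the edges in $(1)$ contribute
$h_1(P)h\up(S')/r$, because the terms with $\theta^-$ cancel
by~\eqref{eq:zero}. This is offset by $(3)$. At $v'$ the contribution
of $(2)$ is offset by $(4)$. At the other ends of the edges in $(3)$
and $(4)$ the changes add up to zero, again by~\eqref{eq:zero}.

All these edges are free. By Lemma~\ref{lm:h}, the weights in
$(1)$--$(3)$ lie in $[-1,1]$. An edge in $(4)$ is an $X_1$-edge of $H$,
so its weight had absolute value at most $(r-1)/r$, and it changes by
at most $1/r$.

It remains to treat the outer vertices of level $1$. The automorphism
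$\iota\colon(P,Q,C)\mapsto(Q,P,C)$ of $O_k$ negates levels and
preserves $s$ on the outer vertices of level $0$. It therefore negates
the weights of the crossing edges between outer vertices. Whenever
$(1)$--$(4)$ changed the weight of an edge $e$ by $a$, change the
weight of $\iota(e)$ by $-a$. The sums at the outer vertices of level
$1$ become zero, and no other sum is affected.

No edge has been changed twice. Indeed, the edges in $(1)$--$(4)$ join,
respectively, outer vertices of levels $-1$ and $2$, an outer vertex of
level $-1$ and an inner vertex of level $1$, outer vertices of levels
$2$ and $-3$, and inner vertices of levels $1$ and $-2$. Their images
under $\iota$ have the opposite levels. Hence the same bounds apply to
the images, and we have the required weighting.
\end{proof}

This completes the proof of Theorem~\ref{thm:two}, and with it the
proof of Conjecture~\ref{conj:FW}.

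\section{Conclusion}

The odd graphs are the sparsest connected Kneser graphs, and among them
the Petersen graph is now seen to be the only one of even order without
a $1$-factorization. It is natural to ask whether it is also alone in
the whole family.

\begin{question}
Does every Kneser graph $K(m,n)$ of even order with $m\ge2n+2$ have a
$1$-factorization?
\end{question}

Two bipartite factors cannot suffice in general. Their union is
$4$-colorable, whereas $K(m,n)$ has chromatic number $m-2n+2$ by
Lov\'asz's theorem.

When $k$ is a power of $2$, our construction fails only in
Lemma~\ref{lm:h}, where one set is left without a partner. This
suggests that the parity obstruction can be confined to a single
vertex.

\begin{question}
Let $k\ge8$ be a power of $2$. Is the graph obtained from $O_k$ by
deleting one vertex $k$-edge-colorable?
\end{question}

\end{document}
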